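\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\wt}{\mathrm{w}}

\title[Maximum matchings in large bipartite maps]{The size of maximum matchings and independent sets in large bipartite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic size of a maximum matching, and hence of a maximum independent set, in large random bipartite planar maps. In a uniform quadrangulation, the proportion of vertices in a maximum independent set tends to a complete elliptic integral, equal to $0.61857\ldots$ We obtain a similar formula for all regular critical face weights, in particular for $2p$-angulations and for uniform bipartite maps. These results follow from an exact sum rule, valid in every genus and for any prescribed face degrees, which expresses the mean matching number in terms of the numbers of distinct neighbours of the vertices.
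\end{abstract}

\maketitle

\section{Introduction}

Planar maps are one of the few families of random graphs which have many short cycles and still allow exact computations. Their vertex degrees, local patterns and distances are by now well understood. Much less is known about quantities defined by a global optimization problem. Two classical examples are the \emph{matching number} $\nu$, the largest number of pairwise disjoint edges, and the \emph{independence number} $\alpha$, the largest number of pairwise non-adjacent vertices. For a bipartite graph with vertex set $V$, they are related by K\H{o}nig's theorem $\alpha+\nu=|V|$.

The limits of $\nu/|V|$ and $\alpha/|V|$ for random trees go back to Meir and Moon \cite{MM73}, see also \cite{BKP}. For plane trees, for instance, $\alpha/|V|$ tends to $(\sqrt5-1)/2$. Karp and Sipser \cite{KS} found the limit of $\nu/|V|$ for sparse Erd\H{o}s--R\'enyi graphs, and Bordenave, Lelarge and Salez \cite{BLS} extended their formula to all graphs which converge locally to a Galton--Watson tree. These evaluations rely on the local absence of cycles. For planar maps, general results on local convergence \cite{EL,BLS,Stufler} show that the limit exists, but they do not give its value. Nor do the exact solutions of hard-particle models on maps \cite{BDG02}, where each map is reweighted by its own partition function. Matchings and independent sets which are only maximal for inclusion were counted in \cite{DRRR} for series-parallel and related graphs. To our knowledge, the limiting constant had not been found for any of the families considered below.

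Here we solve this problem for bipartite planar maps with arbitrary regular critical face weights. For uniform quadrangulations, we prove the convergence in probability
\begin{equation}
\frac{\alpha}{|V|}\ \longrightarrow\ \frac1\pi\int_0^\pi\frac{1+\cos\theta}{\sqrt{7-6\cos\theta}}\,d\theta=0.61857\ldots
\label{eq:intro}
\end{equation}
The general result is eq.~\eqref{eq:main}. Its source is a \emph{sum rule}. Although $\nu$ is not a local function of the map, its average over all bipartite maps of given genus and face degrees equals the average of a local one. More precisely, the mean number of unmatched vertices is obtained by counting a vertex with $1,2,3,4,5,\dots$ distinct neighbours with the coefficient $0,1,-1,3,-6,\dots$ The proof uses the Stanley--F\'eray formula for the characters of the symmetric group, together with an Euler characteristic argument. The idea that an Euler characteristic can extract conditions of Hall type from this formula is due to Do{\l}\k{e}ga, F\'eray and \'Sniady \cite{DFS}, who used it to interpret the coefficients of Kerov polynomials (see also \cite{F15}).

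Section 2 introduces the generating functions (Section 2.1) and the ensembles of large maps (Section 2.2). The sum rule is proved in Section 3: we relate sums over maps to sums over complete bipartite graphs (Section 3.1), show that this relation applies to the matching number (Section 3.2), and conclude (Section 3.3). In Section 4, we enumerate planar maps by the number of distinct neighbours of a vertex. Section 5 deduces the limiting ratio (Section 5.1) and evaluates it for several families (Section 5.2). Section 6 contains final remarks, and Appendix A treats some elementary integrals.

\section{Bipartite maps and maximum matchings}

\subsection{Generating functions}
A \emph{bicoloured graph} $G$ is a finite graph, possibly with multiple edges, whose vertex set $V$ is split into a set $B$ of black vertices and a set $W$ of white vertices, each edge having one end of each colour. We write $d(b)$ for the number of \emph{distinct} neighbours of a vertex $b$. The \emph{deficiency}
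\[
\delta(G)\equiv |B|-\nu(G)
\]
is the number of black vertices missed by a maximum matching. Call a set $X\subseteq V$ \emph{closed} if it contains all the neighbours of its black vertices. Unions and intersections of closed sets are closed. The K\H{o}nig--Ore form of Hall's theorem \cite{LP} reads
\begin{equation}
\delta(G)=\max_{X\ \mathrm{closed}}e(X),\qquad e(X)\equiv|X\cap B|-|X\cap W| .
\label{eq:Ore}
\end{equation}

A \emph{map} is a connected graph cellularly embedded in a closed oriented surface, up to orientation-preserving homeomorphism. Our maps are bipartite and \emph{rooted} at an oriented edge, whose origin is coloured black. Reversing the root edge exchanges the two colours. Except in Section 3, the surface is the sphere.

We give a weight $g_k$ to each face of degree $2k$ ($k\ge1$), and denote by $\wt(M)$ the product of the face weights of a map $M$. The two generating functions that we need are
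\begin{equation}
D\equiv\sum_M\wt(M)\,\delta(M),\qquad A(y)\equiv y+\sum_M\wt(M)\sum_{b\in B}y^{d(b)},
\label{eq:DA}
\end{equation}
where $M$ runs over rooted bipartite planar maps with at least one edge. They are formal power series in the $g_k$, and the coefficients of $A$ are polynomials in $y$.

In a map \emph{with a boundary}, the face to the right of the root edge is called the outer face and receives no weight. Let $F_k$ be the generating function of these maps when the outer face has degree $2k$, with $F_0=1$, and set $F(z)=\sum_{k\geq0}F_kz^k$. Define $R$ by
\begin{equation}
R=1+f(R),\qquad f(r)\equiv\sum_{k\ge1}\binom{2k-1}{k}g_k\,r^k .
\label{eq:R}
\end{equation}
We use the following classical result \cite{BDG04,BG12}. Maps with an outer face of degree $2k$, one marked vertex, and an extra weight $v$ per unmarked vertex have generating function $\binom{2k}{k}R(v)^k$, where $R(v)=v+f(R(v))$. Integrating over $v$ from $0$ to $1$ removes the mark and gives
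\begin{equation}
F_k=\binom{2k}{k}\int_0^Rr^k\big(1-f'(r)\big)\,dr,\qquad F(z)=\int_0^R\frac{1-f'(r)}{\sqrt{1-4zr}}\,dr .
\label{eq:F}
\end{equation}

A map whose outer face has degree $2$ will be called a \emph{lens}. The single edge is the trivial lens, of weight $1$. Gluing the two boundary edges is a weight-preserving bijection from the other lenses to rooted maps, and it does not change which vertices are adjacent. Thus $A(y)$ counts lenses with a marked black vertex $b$ and a weight $y^{d(b)}$, the first term in \eqref{eq:DA} coming from the trivial lens. Lenses with a marked vertex of either colour are counted by $2R$, so that
\begin{equation}
A(1)=R .
\label{eq:A1}
\end{equation}

\subsection{Ensembles of large maps}
Fix non-negative numbers $q_1,q_2,\dots$, and let $M_n$ be a rooted bipartite planar map with $n$ edges, drawn with probability proportional to its weight for $g_k=q_k$. Limits are taken along the values of $n$ for which the total weight is positive. We set
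\begin{equation}
\beta_k(\xi)\equiv\binom{2k-1}{k}q_k\,\xi^k
\label{eq:beta}
\end{equation}
and \emph{assume that the equation
\begin{equation}
\sum_{k\ge1}(k-1)\,\beta_k(\xi_c)=1
\label{eq:crit}
\end{equation}
has a solution $\xi_c>0$ strictly inside the disc of convergence of its left hand side}. This holds whenever finitely many $q_k$ are non-zero, one of them with $k\geq2$. It also holds for uniform bipartite maps, for which all $q_k=1$.

To keep track of the number of edges, we take $g_k=q_kt^k$. With $\xi=tR$, eq.~\eqref{eq:R} becomes
\begin{equation}
R=1+\sum_k\beta_k(\xi),\qquad t=\frac{\xi}{R},\qquad \frac{dt}{d\xi}=\frac{1-\sum_k(k-1)\beta_k(\xi)}{R^2}.
\label{eq:param}
\end{equation}
As $\xi$ goes from $0$ to $\xi_c$, $t$ increases from $0$ to some value $t_c$, where $dt/d\xi$ first vanishes. By Pringsheim's theorem, $t_c$ is the radius of convergence of $R$ as a series in $t$, and $dR/dt\to\infty$ when $t\uparrow t_c$. Our assumption says precisely that the weights $q_kt_c^k$, which define the same map $M_n$, are \emph{regular critical} in the sense of \cite{MaMi}.

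Two known theorems give the existence of a limiting ratio. First, by \cite[Theorem 1]{Stufler}, which strengthens \cite{Ste}, the conditional law, given $M_n$, of $M_n$ seen from a uniform vertex converges in probability, for the local topology, to a deterministic law on locally finite maps. This holds both for the law of $M_n$ and for this law biased by $|V|$, whose total variation distance tends to $0$ \cite[Section 4]{Stufler}. Second, by \cite[Theorem 1]{BLS}, if a sequence of finite graphs seen from a uniform vertex converges locally in law, then $\nu/|V|$ tends to a number which depends only on the limiting law. We apply this to the simple graphs underlying $M_n$, along almost surely convergent subsequences. We find a constant $\alpha_\infty$ such that, under both laws,
\begin{equation}
\frac{\alpha(M_n)}{|V|}=1-\frac{\nu(M_n)}{|V|}\ \longrightarrow\ \alpha_\infty\qquad\text{in probability.}
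\label{eq:exists}
\end{equation}
Our goal is to compute $\alpha_\infty$.

\section{A sum rule for the matching number}

\subsection{From maps to complete bipartite graphs}
For a bicoloured graph $G$, an integer $r\ge1$ and variables $\mathbf u=(u_1,\dots,u_r)$, $\mathbf v=(v_1,\dots,v_r)$, define
\[
N_G(\mathbf u,\mathbf v)\equiv\sum_\ell\ \prod_{b\in B}u_{\ell(b)}\prod_{w\in W}v_{\ell(w)} ,
\]
where $\ell$ runs over the labellings $V\to\{1,\dots,r\}$ such that $\ell(w)\le\ell(b)$ whenever $b\in B$ and $w\in W$ are adjacent. This polynomial is multiplicative over disjoint unions. Denoting by $K_{i,j}$ the complete bipartite graph with $i$ black and $j$ white vertices, we set
\[
S_m\equiv\sum_{i=1}^{m-1}\binom mi N_{K_{i,m-i}}\qquad(m\ge2).
\]

To two permutations $\sigma,\tau$ of $\{1,\dots,n\}$ we associate the graph $G(\sigma,\tau)$. Its white vertices are the cycles of $\sigma$, its black vertices are the cycles of $\tau$, and its $i$-th edge joins the two cycles which contain $i$.

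When the $u_i$ and $v_i$ are positive integers, let $\lambda$ be the Young diagram having $u_i$ rows of length $v_1+\dots+v_i$ for each $i$. Then $N_G(\mathbf u,\mathbf v)$ is the number of ways to send the black vertices to rows and the white vertices to columns so that adjacent vertices meet in a box of $\lambda$. For a permutation $\varphi$ of $\{1,\dots,n\}$, let
\[
\mathrm{Ch}_\varphi(\lambda)=|\lambda|(|\lambda|-1)\cdots(|\lambda|-n+1)\,\frac{\chi^\lambda(\varphi)}{\chi^\lambda(\mathrm{id})}
\]
be the normalized irreducible character, where $\varphi$ is completed by fixed points (it is $0$ if $|\lambda|<n$). We need two facts about it.
\begin{itemize}
\item The Stanley--F\'eray formula \cite{F10,FS} states that
\[
\mathrm{Ch}_\varphi(\lambda)=\sum_{\sigma\tau=\varphi}\mathrm{sgn}(\sigma)\,N_{G(\sigma,\tau)}(\mathbf u,\mathbf v).
\]
\item By the theorem of Kerov and Olshanski \cite{KO,IO}, in the form used in \cite{DFS}, $\mathrm{Ch}_\varphi(\lambda)$ is a polynomial, depending only on $\varphi$, in the quantities $\iint_\lambda(x_1-x_2)^m\,dx_1dx_2$, $m\ge0$. Here the box in row $i$ and column $j$ is the square $[i-1,i]\times[j-1,j]$.
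\end{itemize}

Since $\mathrm{sgn}(\sigma)=(-1)^{n-|W|}$, the first sum equals $(-1)^n\sum_{\sigma\tau=\varphi} N_{G(\sigma,\tau)}(\mathbf u,-\mathbf v)$. Next, a choice of $i$ rows and $j$ columns contributes to $N_{K_{i,j}}$ exactly when the row of largest index and the column of largest index meet in $\lambda$. Summing over the box where they meet, we get
\[
N_{K_{i,j}}(\mathbf u,\mathbf v)=ij\iint_\lambda x_1^{i-1}x_2^{j-1}\,dx_1dx_2,
\]
and therefore
\[
S_m(\mathbf u,-\mathbf v)=-m(m-1)\iint_\lambda(x_1-x_2)^{m-2}\,dx_1dx_2 .
\]
The two facts thus give an identity between polynomials in $\mathbf u$ and $\mathbf v$. It holds at all positive integers, hence identically. Changing $\mathbf v$ into $-\mathbf v$, we obtain a polynomial $\mathcal P_\varphi$ such that, \emph{for every $r$},
\begin{equation}
\sum_{\sigma\tau=\varphi}N_{G(\sigma,\tau)}=\mathcal P_\varphi(S_2,S_3,\dots).
\label{eq:structure}
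\end{equation}
The explicit form of $\mathcal P_\varphi$ will play no role.

\subsection{The deficiency as a sum over chains}
We now show that $\delta(G)$ depends \emph{linearly} on the coefficients of the polynomials $N_G$. A \emph{chain} is a sequence $X_1\subsetneq\dots\subsetneq X_j$ of closed sets, with $j\geq1$, and its sign is $(-1)^{j-1}$. For $k\ge1$, let $\mathcal X_k$ be the family of closed sets $X$ with $e(X)\ge k$. By \eqref{eq:Ore}, it is empty when $k>\delta(G)$. We claim that, \emph{when $k\le\delta(G)$, the signs of the chains in $\mathcal X_k$ add up to $1$}.

To see this, fix a closed set $X^*$ at which $e$ is maximal. For $X\in\mathcal X_k$,
\[
e(X\cup X^*)=e(X)+e(X^*)-e(X\cap X^*)\ge e(X),
\]
so that $X\cup X^*\in\mathcal X_k$. Let $\mu(X)$ be the sum of the signs of the chains in $\mathcal X_k$ whose largest set is $X$. Removing this largest set gives $\mu(X)=1-\sum_{Y\subsetneq X}\mu(Y)$, where all sets are taken in $\mathcal X_k$. For $Z\in\mathcal X_k$ containing $X^*$, let $\tilde\mu(Z)$ be the sum of $\mu(Y)$ over the sets $Y$ such that $Y\cup X^*=Z$. Then
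\[
\sum_{X^*\subseteq Z'\subseteq Z}\tilde\mu(Z')=\sum_{Y\subseteq Z}\mu(Y)=1 .
\]
Hence $\tilde\mu(X^*)=1$ and, by induction on $|Z|$, $\tilde\mu(Z)=0$ for $Z\neq X^*$. The sum of all the signs is $\sum_Z\tilde\mu(Z)=1$, as claimed.

Summing over $k\geq1$, we arrive at
\begin{equation}
\delta(G)=\sum_{X_1\subsetneq\dots\subsetneq X_j}(-1)^{j-1}\max\Big(0,\ \min_{1\le i\le j}e(X_i)\Big).
\label{eq:chains}
\end{equation}
Now a labelling $\ell$ contributes to $N_G$ if and only if all the sets $\{\ell\le i\}$ are closed. The number of chains with prescribed numbers of black and of white vertices in each of $X_1,X_2\setminus X_1,\dots,V\setminus X_j$ is therefore a coefficient of $N_G$ for $r=j+1$. These prescribed numbers determine the summand in \eqref{eq:chains}, as well as $|V|$. So, for an indeterminate $x$, the quantity $x^{|V|}\delta(G)$ is a linear combination of coefficients of the polynomials $N_G$, with multipliers which do not depend on $G$.

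The same is true of $x^{|V|}\sum_{b\in B}y^{d(b)}$. Indeed, for $r=2$, the coefficient of the first power of $u_1$ in $N_G$ is
\[
\sum_{b\in B}u_2^{|B|-1}\,v_1^{d(b)}\,(v_1+v_2)^{|W|-d(b)},
\]
and it suffices to set $u_2=x$, $v_1=xy$, $v_2=x(1-y)$ and to multiply by $x$.

\subsection{The sum rule}
For a continuous function $h$ on $[-3,1]$, we introduce the average
\begin{equation}
\langle h(y)\rangle\equiv\frac1\pi\int_0^\pi h(2\cos\theta-1)\,(1+\cos\theta)\,d\theta .
\label{eq:bracket}
\end{equation}
Wallis' integrals give $\langle(1+y)^m\rangle=\binom{m}{\lfloor m/2\rfloor}$. For $d=1,2,3,\dots$, the moments $\langle y^d\rangle=0,1,-1,3,-6,15,\dots$ are the Riordan numbers with alternating signs. Consider the quantity
\[
\eta(G)\equiv\delta(G)-\sum_{b\in B}\langle y^{d(b)}\rangle ,
\]
which is additive over disjoint unions. We have $\delta(K_{i,m-i})=\max(0,2i-m)$ and $\binom mi(2i-m)=m\binom{m-1}{i-1}-m\binom{m-1}{i}$. The first sum below therefore telescopes, and
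\begin{align*}
\sum_{i=1}^{m-1}\binom mi\delta(K_{i,m-i})&=m\binom{m-1}{\lfloor (m-1)/2\rfloor}-m,\\
\sum_{i=1}^{m-1}\binom mi\,i\,\langle y^{m-i}\rangle&=m\,\langle(1+y)^{m-1}\rangle-m .
\end{align*}
The two results are equal, which means that
\begin{equation}
\sum_{i=1}^{m-1}\binom mi\,\eta(K_{i,m-i})=0\qquad\text{for all }m\ge2 .
\label{eq:etaK}
\end{equation}

Expand the right hand side of \eqref{eq:structure} as a linear combination of polynomials $N_G$, where each $G$ is a disjoint union of complete bipartite graphs. By Section 3.2, the identity remains true if each $N_G$, on both sides, is replaced by $x^{|V|}\eta(G)$. By additivity, a monomial $S_{m_1}\cdots S_{m_p}$ then becomes
\[
x^{m_1+\dots+m_p}\sum_{l=1}^p\ \Bigg(\prod_{l'\ne l}(2^{m_{l'}}-2)\Bigg)\sum_{i=1}^{m_l-1}\binom{m_l}{i}\eta(K_{i,m_l-i}),
\]
which vanishes by \eqref{eq:etaK}. Consequently, for every $\varphi$,
\begin{equation}
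\sum_{\sigma\tau=\varphi}x^{|V|}\,\eta\big(G(\sigma,\tau)\big)=0 .
\label{eq:all}
\end{equation}

Let $E_\varphi$ be the same sum restricted to connected graphs $G(\sigma,\tau)$, and let $Z_\varphi$ be the sum of $x^{|V|}$ over these connected graphs. In general, the connected components of $G(\sigma,\tau)$ define a partition $\Pi$ of $\{1,\dots,n\}$ into $\varphi$-invariant blocks, and \eqref{eq:all} reads
\[
\sum_\Pi\ \sum_{C\in\Pi}E_{\varphi|_C}\prod_{C'\in\Pi,\,C'\ne C}Z_{\varphi|_{C'}}=0 .
\]
By induction on $n$, $E_\varphi=0$ for every $\varphi$.

The pairs $(\sigma,\tau)$ with a connected graph encode the bicoloured maps with $n$ labelled edges, the faces of degree $2k$ corresponding to the $k$-cycles of $\sigma\tau$ \cite{LZ}. We root each map at the edge labelled $1$. When $\varphi$ runs over a conjugacy class, every rooted map with the corresponding face degrees is then obtained $(n-1)!$ times. By Euler's relation, extracting a power of $x$ fixes the genus. We have proved the announced sum rule: \emph{when $M$ runs over the rooted bipartite maps of any given genus, with any given number of faces of each degree,}
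\begin{equation}
\sum_M\delta(M)=\sum_M\ \sum_{b\in B}\langle y^{d(b)}\rangle .
\label{eq:sumrule}
\end{equation}
Adding the same identity with the colours exchanged, we see that $|V|-2\nu$ and $\sum_{v\in V}\langle y^{d(v)}\rangle$ have the same mean. In genus $0$, since $\langle y\rangle=0$, eq.~\eqref{eq:sumrule} gives
\begin{equation}
D=\langle A(y)\rangle .
\label{eq:DfromA}
\end{equation}

\section{Computation of the generating function $A(y)$}

\subsection{An equation for lenses}
We draw lenses in the plane with their outer face unbounded, and call $b$ and $w$ their black and white outer vertices. Let $Q(y)$ be the generating function of lenses with an extra weight $y^{d(b)-1}$. We shall relate $Q$ to $F$ in three steps.

\emph{Reduced lenses.} For each neighbour $w'\ne w$ of $b$, the edges from $b$ to $w'$ and the bounded regions which they enclose form a lens $L_{w'}$, possibly trivial. By planarity, two of these lenses are either nested or meet only at $b$. Replacing each maximal one by a single edge produces a \emph{reduced} lens, in which $b$ is joined by exactly one edge to each of its neighbours other than $w$. Conversely, every lens is obtained exactly once by substituting arbitrary lenses for these edges in a reduced lens. Let $\Phi(Y)$ count reduced lenses with an extra weight $Y$ per such edge. Then
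\begin{equation}
Q(y)=\Phi\big(y\,Q(y)\big).
\label{eq:Phi}
\end{equation}
Every term of $\Phi$ other than $1$ contains some $g_k$, so this equation has a unique solution in power series.

\emph{Splitting the boundary.} Say that a map with an outer face of degree $2k\geq2$ is \emph{black-simple} if the $k$ black corners of this face belong to $k$ distinct vertices. Let $H(\zeta)$ count these maps with an extra weight $\zeta^k$. Take any map with a boundary and at least one edge, and split each black vertex at its outer corners. The component of the root edge is black-simple. The original map is recovered by attaching an arbitrary map with a boundary, possibly reduced to a vertex, in each black outer corner of this component. Hence
\begin{equation}
F(z)=1+H\big(z\,F(z)\big).
\label{eq:FH}
\end{equation}

\emph{Merging the black boundary vertices.} In a black-simple map, add a vertex in the outer face, join it to the $k$ black outer corners, and contract the $k$ new edges. These edges form a tree, so the result is a planar map. The $k$ vertices have merged into one vertex $b$, and the outer face has been divided into $k$ faces of degree $2$ incident to $b$. Conversely, given $k$ distinct faces of degree $2$ around a black vertex, splitting this vertex at their $k$ corners merges them into one face and produces a black-simple map. One of the $k$ faces is singled out by the root, and we take it as the outer face. It follows that $H(\zeta)/\zeta$ counts \emph{marked lenses}: lenses in which any number of inner faces of degree $2$ incident to $b$ are marked, and receive the weight $\zeta$ instead of $g_1$.

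Let $U$ count the marked lenses in which no marked face is incident to $w$. The marked faces incident to $w$ cut a general marked lens into a sequence of such pieces. Thus $H/\zeta=U/(1-\zeta U)$, that is,
\[
H/\zeta=(1+H)\,U .
\]
In a lens counted by $U$, every marked face lies inside some $L_{w'}$. Such a lens is therefore a reduced lens without marks, in which arbitrary marked lenses have been substituted. This gives $U=\Phi(H/\zeta)=\Phi\big((1+H)U\big)$, and uniqueness in \eqref{eq:Phi} shows that $U=Q(1+H)$. Hence $H=\zeta\,(1+H)\,Q(1+H)$. Setting $\zeta=zF(z)$ and using \eqref{eq:FH}, we obtain
\begin{equation}
F(z)=1+z\,F(z)^2\,Q\big(F(z)\big).
\label{eq:FQ}
\end{equation}

\subsection{Solution for $A(y)$}
Cutting a lens along all its edges from $b$ to $w$ gives $Q=1/(1-T)$, where $T$ counts the lenses with exactly two such edges. After gluing the two boundary edges, $T^j$ counts the rooted maps whose root edge has multiplicity $j$. So $\log Q=\sum_jT^j/j$ counts rooted maps with the extra weight $y^{d(b)-1}/j$, where $b$ is the root vertex and $j$ the multiplicity of the root edge.

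The operator $\partial_{g_1}$ marks a face of degree $2$ and removes its weight. Taking this face as the outer face, we get a lens with a marked edge. The extra weights of all the edges at a given black vertex $b$ add up to $d(b)\,y^{d(b)-1}$. Hence
\begin{equation}
\partial_{g_1}\log Q(y)=\partial_yA(y).
\label{eq:logQ}
\end{equation}
Let us differentiate \eqref{eq:FQ} with respect to $z$ and to $g_1$. With the invertible series $\Theta=1-z\,\partial_y(y^2Q)|_{y=F}$, we find $\Theta\,\partial_zF=F^2Q(F)$ and $\Theta\,\partial_{g_1}F=zF^2(\partial_{g_1}Q)(F)$. Together with \eqref{eq:logQ}, this yields
\[
z\,\partial_z\big[A(F(z))\big]=\partial_{g_1}F(z).
\]
From \eqref{eq:R} we have $(1-f'(R))\,\partial_{g_1}R=R$, and \eqref{eq:F} then gives $\partial_{g_1}F_k=\frac{k}{k+1}\binom{2k}{k}R^{k+1}$. The constant term in $z$ is fixed by \eqref{eq:A1}, so that
\begin{equation}
A\big(F(z)\big)=R\,\sum_{k\geq0}\frac1{k+1}\binom{2k}{k}(Rz)^k .
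\label{eq:AF}
\end{equation}

We now set $z=(a-1)/(Ra^2)$, viewed as a power series in $a-1$. The Catalan series in \eqref{eq:AF} becomes equal to $a$. In the integral \eqref{eq:F} for $F(z)$, we change variables by
\[
r=R\,\rho,\qquad \rho\equiv as+(1-a)s^2,\qquad 0\le s\le1 .
\]
Then $\sqrt{1-4zr}=\partial_s\rho/a$, so that $F(z)=Ra\int_0^1\big(1-f'(R\rho)\big)\,ds$. We write $\beta_k=\binom{2k-1}{k}g_kR^k$, in agreement with \eqref{eq:beta}, and
\begin{equation}
J_m(a)\equiv\int_0^1s^2\big(as+(1-a)s^2\big)^m\,ds .
\label{eq:J}
\end{equation}
An integration by parts, detailed in Appendix A, shows that $F(z)=P(a)$ with
\begin{equation}
P(a)\equiv a+a(1-a)\sum_{k\ge2}(k-1)\,\beta_k\,J_{k-2}(a).
\label{eq:P}
\end{equation}
We end up with the parametric expression
\begin{equation}
A\big(P(a)\big)=R\,a .
\label{eq:AP}
\end{equation}
The coefficient of each monomial in the $g_k$ is a polynomial in $a$ on both sides, so \eqref{eq:AP} holds coefficientwise for every value of $a$.

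\section{Large maps}

\subsection{From generating functions to the limiting ratio}
We return to the setting of Section 2.2, with $g_k=q_kt^k$ and $\beta_k=\beta_k(\xi)$. To use \eqref{eq:DfromA}, we must invert $P$ for all $y\in[-3,1]$. It is shown in Appendix A that
\begin{equation}
\partial_aP=1-\sum_{k\geq2}(k-1)\beta_k+(2-a)\sum_{k\ge2}k(k-1)\,\beta_k\,J_{k-2}(a),
\label{eq:dP}
\end{equation}
and that, for $-3\le a\le1$, we have $|\rho|\le1$ and $J_m(a)>0$ for all $m\geq0$.

Since $\xi_c$ lies strictly inside the disc of convergence, the bound on $\rho$ implies that $P$ is analytic in $(a,\xi)$ on a complex neighbourhood of $[-3,1]\times[0,\xi_c]$. On this rectangle, $\partial_aP>0$ by \eqref{eq:crit} and \eqref{eq:dP}, while \eqref{eq:P} gives $P(1)=1$ and $P(-3)\le-3$. For $y\in[-3,1]$ and $\xi\in[0,\xi_c]$, the equation $P(a)=y$ therefore has a unique solution $a(y,\xi)$ in $[-3,1]$. By the implicit function theorem, this solution is analytic on a neighbourhood of $[-3,1]\times[0,\xi_c]$.

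In a map with $n$ edges we have $d(b)\le n$, so the series $A(y)$ converges uniformly for $|y|\le4$ and $|t|\le t_c/5$. Eqs.~\eqref{eq:DfromA} and \eqref{eq:AP} then give, for small $t\geq0$,
\begin{equation}
D=R\,\langle a(y,\xi)\rangle .
\label{eq:D}
\end{equation}
Since $0\le\delta\le|B|$, the coefficients of $D$ are bounded by those of $A(1)=R$, and $D$ is analytic for $|t|<t_c$. The right hand side of \eqref{eq:D} is real analytic in $t$ on $[0,t_c)$. Hence \emph{\eqref{eq:D} holds on the whole interval $[0,t_c)$}.

Exchanging the colours shows that, for $n\geq1$, $2[t^n]R$ and $2[t^n]D$ are the weighted sums of $|V|$ and of $|V|-2\nu=2\alpha-|V|$ over maps with $n$ edges. Their ratio is the mean of $2\alpha/|V|-1$ under the law biased by $|V|$. By \eqref{eq:exists},
\[
\frac{[t^n]D}{[t^n]R}\ \longrightarrow\ 2\alpha_\infty-1 .
\]
The series $dR/dt$ has non-negative coefficients and diverges at $t_c$. Any finite number of terms is thus negligible as $t\uparrow t_c$, and
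\[
2\alpha_\infty-1=\lim_{t\uparrow t_c}\frac{dD/dt}{dR/dt}
=\frac{\partial_\xi\big(R\,\langle a\rangle\big)}{\partial_\xi R}\bigg|_{\xi=\xi_c}
=\big\langle a+\xi\,\partial_\xi a\big\rangle\Big|_{\xi=\xi_c} .
\]
In the last step we used $\xi\,\partial_\xi R=\sum_kk\beta_k=R$ at $\xi=\xi_c$. From \eqref{eq:P},
\[
\xi\,\partial_\xi P=a(1-a)\sum_{k\geq2}k(k-1)\,\beta_k\,J_{k-2}(a).
\]
At $\xi=\xi_c$, the first two terms of \eqref{eq:dP} cancel, and the same positive sum appears in both derivatives of $P$. Therefore
\[
\xi\,\partial_\xi a=-\frac{\xi\,\partial_\xi P}{\partial_aP}=-\frac{a(1-a)}{2-a},\qquad a+\xi\,\partial_\xi a=\frac{2}{2-a}-1 .
\]

This proves our main result: \emph{for all face weights satisfying the assumption \eqref{eq:crit}, the ratios $\alpha(M_n)/|V|$ and $\nu(M_n)/|V|$ converge in probability to $\alpha_\infty$ and $1-\alpha_\infty$ respectively, where
\begin{equation}
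\alpha_\infty=\frac1\pi\int_0^\pi\frac{1+\cos\theta}{2-a(\theta)}\,d\theta
\label{eq:main}
\end{equation}
and $a(\theta)$ is the unique solution in $[-3,1]$ of}
\begin{equation}
a+a(1-a)\sum_{k\ge2}(k-1)\,\beta_k(\xi_c)\,J_{k-2}(a)=2\cos\theta-1 .
\label{eq:atheta}
\end{equation}

\subsection{Explicit expressions}
For uniform \emph{$2p$-angulations} ($p\geq2$), condition \eqref{eq:crit} reads $(p-1)\beta_p=1$. Eq.~\eqref{eq:atheta} becomes an algebraic equation of degree $p$:
\[
a+a(1-a)\,J_{p-2}(a)=2\cos\theta-1 .
\]
For \emph{quadrangulations}, $J_0=1/3$ and $2-a(\theta)=\sqrt{7-6\cos\theta}$, which proves \eqref{eq:intro}. Setting $\theta=\pi-2\psi$ turns this integral into
\begin{equation}
\alpha_\infty=\frac{\sqrt{13}}{3\pi}\Big(\mathrm K\big(\tfrac{12}{13}\big)-\mathrm E\big(\tfrac{12}{13}\big)\Big)=0.61857\ldots,
\label{eq:quad}
\end{equation}
where $\mathrm K(m)$ and $\mathrm E(m)$ are the integrals of $(1-m\sin^2\psi)^{-1/2}$ and $(1-m\sin^2\psi)^{1/2}$ over $[0,\pi/2]$. A maximum matching thus misses a proportion $0.2371\ldots$ of the vertices.

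For $p=3$, we have $J_1=(4+a)/20$, and numerical integration gives $\alpha_\infty\approx0.6163$. When $p\to\infty$, $J_{p-2}$ tends to $0$ uniformly on $[-3,1]$, so that
\[
\alpha_\infty\ \longrightarrow\ \frac1\pi\int_0^\pi\frac{1+\cos\theta}{3-2\cos\theta}\,d\theta=\frac{\sqrt5-1}{2} .
\]
We recover the known value for plane trees.

For \emph{uniform bipartite maps} with $n$ edges, $\sum_k\beta_k(\xi)=\frac12\big((1-4\xi)^{-1/2}-1\big)$. This gives $\xi_c=3/16$, $R=3/2$ and $t_c=1/8$. The integral form of $P$ in Section 4.2 yields
\[
P(a)=\frac{3a}2\int_0^1\Big(1-\frac18\big(1-\tfrac34\rho\big)^{-3/2}\Big)\,ds=\frac{3a\,(3-a)}{2\,(4-a)} .
\]
Eq.~\eqref{eq:atheta} is again quadratic, and we get
\begin{equation}
\alpha_\infty=\frac1{4\pi}\int_0^\pi(1+\cos\theta)\sqrt{\frac{29-4\cos\theta}{5-4\cos\theta}}\;d\theta-\frac14\approx0.61786 .
\label{eq:bip}
\end{equation}

Eq.~\eqref{eq:D} also provides exact means at finite size. For quadrangulations with a weight $g$ per face, we have $R=1+3gR^2$ and
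\begin{align*}
D&=\frac{R}{2(R-1)}\Big\langle R+2-\sqrt{(R+2)^2-12(R-1)\,y}\,\Big\rangle\\
&=g+4g^2+37g^3+278g^4+\cdots
\end{align*}
These coefficients may be checked by direct enumeration. Among the $378$ rooted quadrangulations with four faces, for instance, $14$ have five black vertices and $\delta=4$, and $93$ have four black vertices and $\delta=2$. Of the $164$ with three black vertices, $36$ have no perfect matching and $\delta=1$. All the others have $\delta=0$, and $56+186+36=278$.

\section{Conclusion}
We have computed the limiting matching and independence ratios of bipartite planar maps for all regular critical face weights. The constants depend on the family of maps, although those of Section 5.2 all happen to be close to the value for plane trees. What does not depend on the family is the average \eqref{eq:bracket}. It is fixed by complete bipartite graphs alone, and applies in every genus and at every size.

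We used \eqref{eq:structure} only for the mean of $\delta$. The argument of Section 3.2 applies to each event $\{\delta\ge k\}$ separately, so finer information on $\mathcal P_\varphi$ should give access to the fluctuations. Our proof does not cover non-bipartite maps, such as triangulations. For those, \eqref{eq:Ore} must be replaced by the Tutte--Berge formula, and we do not know an analogue of the sum rule.

\appendix
\section{Properties of the integrals $J_m(a)$}
Recall that $\rho=as+(1-a)s^2$, and set $I_m=\int_0^1\rho^m\,ds$. With $R=1+\sum_k\beta_k$, the expression for $F(z)$ found in Section 4.2 is
\begin{equation}
Ra-\sum_{k\ge1}k\,\beta_k\,a\,I_{k-1}=a+a\sum_{k\geq2}\beta_k\,(1-k\,I_{k-1}).
\label{eq:PI}
\end{equation}
We have $s\,\partial_s\rho=\rho+(1-a)s^2$. Integrating $\partial_s(s\rho^{k-1})$ over $[0,1]$ therefore gives, for $k\geq2$,
\[
1=k\,I_{k-1}+(k-1)(1-a)\,J_{k-2},
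\]
which turns \eqref{eq:PI} into \eqref{eq:P}. Similarly, $a\,\partial_a\rho=\rho-s^2$ gives
\[
\partial_a\big(a\,I_{k-1}\big)=k\,I_{k-1}-(k-1)\,J_{k-2}=1-(k-1)(2-a)\,J_{k-2}.
\]
Differentiating \eqref{eq:PI} with respect to $a$ then yields \eqref{eq:dP}.

Take now $-3\le a\le1$. Since $\rho$ is non-decreasing in $a$,
\[
-\tfrac9{16}\le4s^2-3s\le\rho\le s .
\]
Hence $|\rho|\le\max(s,9/16)\le1$, and $J_m\to0$ uniformly as $m\to\infty$.

It remains to prove that $J_m(a)>0$. This is clear for even $m$. For odd $m$, $J_m$ is non-decreasing in $a$, so it is enough to consider $a=-3$, where $\rho=4s^2-3s$. We have $J_1(-3)=1/20$. For odd $m\ge3$, we split the integral at $s=3/4$, where $\rho$ changes sign. On $[0,3/4]$ we use $|\rho|\le9/16$. On $[3/4,1]$ we use $s^2\ge9/16$ and $0<\partial_s\rho\le5$, with $\rho$ going from $0$ to $1$. This gives
\[
J_m(-3)\ \ge\ \frac9{16}\cdot\frac1{5(m+1)}-\frac9{64}\Big(\frac9{16}\Big)^m .
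\]
The right hand side is positive when $(m+1)(9/16)^m<4/5$. This last inequality holds for $m=3$, where its left hand side equals $729/1024$, and that side decreases for larger $m$.

\end{document}
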